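\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\len}{{\rm length}}

\begin{document}

\begin{center}
{\Large\bf Y-law for static quarks in the dual Ginzburg--Landau model of
$\mathbf{SU(3)}$ gluodynamics at arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dual Ginzburg--Landau model of $SU(3)$ gluodynamics is considered without
the London limit and without an ansatz for the fields. The classical energy of
a static meson or baryon is proved to equal the Coulomb energy plus the string
tension times the length of the shortest network joining the quarks, up to a
remainder bounded independently of their positions. This holds at every
coupling. In units of the string tension and the penetration depth, the bound
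is uniform from the Bogomolny point to the London limit.
\end{abstract}

In the abelian projection \cite{tHooft}, $SU(3)$ gluodynamics becomes a
$[U(1)]^2$ gauge theory containing monopoles. Their condensation squeezes the
electric flux of quarks into strings \cite{dual}, and the effective theory of
this mechanism is the dual Ginzburg--Landau model \cite{Suzuki}. Lattice
calculations \cite{lattice} indicate that the energy of three distant quarks
follows the Y-law: it grows as the length of the shortest network joining them,
rather than as half the perimeter of their triangle (the $\Delta$-law). The
effective string theory of the baryon \cite{EST} starts from this law.

Chernodub and Komarov \cite{CK} obtained the string representation of the model
in the London limit (see also \cite{AE}). They computed the meson potential to
leading order and argued, to the same order, that in an equilateral baryon the
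strings meet at the center. Koma, Koma, Ebert and Toki \cite{KKET} extended the
string action to finite monopole mass by separating the string core with an
effective cutoff. The tension of an infinite string is known exactly at the
Bogomolny point \cite{Ch,KT}, and Y-shaped solutions have been found
numerically \cite{Kam,KIST}. However, a particular solution bounds the ground
state energy only from above, and we know of no matching lower bound. For a
single Higgs field, convergence of the energy to a length functional has been
proved, to leading order, at the Bogomolny point \cite{PPS} and in the strongly
repulsive limit \cite{CDO}. The closest rigorous results on junctions concern
domain walls of the planar Allen--Cahn system \cite{AC}, where Geng \cite{Geng}
obtained a bounded remainder for the energy of an entire minimizing solution.

In this letter we prove the Y-law in the full nonlinear model, with a bounded
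remainder, for all couplings and all positions of the quarks. We reduce the
three-dimensional gauge problem to an inequality for one scalar function on the
plane of the quarks, and prove this inequality by studying its level curves. As
in \cite{CK}, the potential is the classical one.

The lagrangian of the model is
\begin{equation}
{\cal L}=\frac14(\partial_\mu\vec B_\nu-\partial_\nu\vec B_\mu)^2
+\sum_{i=1}^3\Bigl[|(i\partial_\mu-g\vec\epsilon_i\cdot\vec B_\mu)\chi_i|^2
+\lambda(|\chi_i|^2-v^2)^2\Bigr],
\end{equation}
where the unit root vectors $\vec\epsilon_i$ add up to zero, and so do the
phases of the monopole fields $\chi_i$. We put $m_B^2=3g^2v^2$,
$m_\chi^2=4\lambda v^2$ and $\kappa=m_\chi/m_B$, and measure lengths in units
of $1/m_B$ and energies in units of $v^2/m_B$. In the Weyl symmetric variables
\cite{KT} $\psi_i=\chi_i/v$, $A_i=-g\vec\epsilon_i\cdot\vec B$, the static
energy density is $\sum_i\cE(\psi_i,A_i)$, where
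\begin{equation}
\cE(\psi,A)=|(\nabla-iA)\psi|^2+|F|^2+\frac{\kappa^2}{4}(1-|\psi|^2)^2,
\qquad F=\curl A .
\label{dens}
\end{equation}
The three terms are coupled only by the constraints
\begin{equation}
A_1+A_2+A_3=0,\qquad \psi_1\psi_2\psi_3\in[0,\infty).
\label{constr}
\end{equation}

Let a red, a green and a blue quark rest at $x_1,x_2,x_3$, the indices being
taken modulo 3. Then $F_i$ has a source of flux $2\pi$ at $x_i$ and an equal
sink at $x_{i-1}$:
\begin{equation}
F_i=K(x-x_i)-K(x-x_{i-1})+G_i,\qquad K(x)=\frac{x}{2|x|^3}.
\end{equation}
We admit all fields which obey (\ref{constr}), are smooth in local gauges away
from the quarks, and have $G_i\in L^2$ and $|\psi_i|\to1$ at infinity. The
field $G_i$ is divergence free, hence orthogonal to gradients. After the
Coulomb self-energies are dropped, the potential is therefore
\begin{gather}
V=V_C+\inf U,\qquad V_C=-\sum_{a<b}\frac{2\pi}{|x_a-x_b|},\nonumber\\
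U=\sum_i\int\dd^3x\,\Bigl[|(\nabla-iA_i)\psi_i|^2+|G_i|^2
+\frac{\kappa^2}{4}(1-|\psi_i|^2)^2\Bigr].
\label{U}
\end{gather}
The meson is the case $x_2=x_3$, with the term $1/|x_2-x_3|$ omitted from
$V_C$. All the arguments below include it.

To define the string tension, we call a pair $(\psi,A)$ on ${\mathbb R}^2$ a
\emph{planar field} if it is piecewise smooth, $\psi$ and the tangential
component of $A$ are continuous across the seams, and $\cE=0$ outside a bounded
set. Its flux is $2\pi n$ with integer $n$. It can be smoothed with an
arbitrarily small change of energy: one brings it to the form
$(e^{in\vartheta},n\nabla\vartheta)$ outside a disc and mollifies its
difference from a fixed smooth field of that form. Let $\tau(n)=\tau(-n)$ be
the infimum of $\int\cE$ at flux $2\pi n$, and put
\begin{equation}
\tau=\tau(1),\qquad \sigma=2\tau,\qquad b=\max(1,1/\kappa),\qquad \ell=16b .
\end{equation}
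A dilation turns the last two terms of (\ref{dens}) into
$\kappa[F^2+\frac14(1-|\psi|^2)^2]$. Since $\tau=2\pi$ at $\kappa=1$
\cite{BPS}, it follows that
\begin{equation}
2\pi/b\le\tau\le2\pi\kappa b .
\label{taub}
\end{equation}

Our result is the following. \emph{For every $\kappa>0$ and all positions of
the quarks,}
\begin{equation}
-533\,b\;\le\;\frac{V-V_C}{\sigma}-L_Y\;\le\;C\,b^{8},\qquad
L_Y=\min_y\sum_{a=1}^3|x_a-y| .
\label{main}
\end{equation}
Here and below $C$ denotes absolute constants. The main difficulty is the lower
bound. If the three terms of (\ref{U}) are estimated separately, each
contributes about $\tau|x_i-x_{i-1}|$, and one gets only the $\Delta$-law.

We first need to know that no string is lighter than the elementary one:
\begin{equation}
\tau(n)\ge\tau\qquad\mbox{for all } n\ne0 .
\label{mono}
\end{equation}
We prove this by changing the winding numbers at fixed $|\psi|$. A closely
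related ``unwinding inequality'' appears in the work of Murakami \cite{Mur}.

Take a smooth planar field with $n\ge2$, and write $\psi=\rho e^{i\theta}$ and
$j=\nabla\theta-A$. After a small perturbation, $\psi$ has finitely many zeros,
all nondegenerate. Surround them by small discs $H_1,\dots,H_N$. Let $\cal B$
be an open disc containing the support of $\cE$, and let
$\Omega={\cal B}\setminus\bigcup H_\alpha$. We may multiply $\rho$ by a cutoff
which vanishes on the $H_\alpha$ and equals one outside the discs of twice the
radius. The resulting change of
$\int[(\nabla\rho)^2+\frac{\kappa^2}4(1-\rho^2)^2]$ tends to zero with the
radius, and the phase need no longer be defined in the $H_\alpha$. It is thus
enough to lower the flux to $2\pi$ without increasing
\begin{equation}
\int_\Omega\rho^2j^2+\int_{\cal B}F^2,
\label{curr}
\end{equation}
where $\rho$ is the modulus before the cutoff.

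Minimize $\int_\Omega\rho^{-2}(\nabla h)^2+\int_{\cal B}h^2$ over functions on
$\cal B$ which take given constant values $h_\alpha$ on the $H_\alpha$. The
minimizer satisfies ${\rm div}(\rho^{-2}\nabla h)=h$ in $\Omega$ and the
Neumann condition on $\partial{\cal B}$. By the maximum principle, the minimum
has the form
$$
\sum_{0\le\alpha<\beta\le N}c_{\alpha\beta}(h_\alpha-h_\beta)^2,\qquad
h_0=0,\quad c_{\alpha\beta}\ge0,\quad c_{0\beta}>0 .
$$
This is the power dissipated in a connected electrical network. The current fed
into the node $\alpha\ge1$ is
$q_\alpha=\int_{H_\alpha}h-\oint_{\partial H_\alpha}\rho^{-2}\partial_\nu h$,
with $\nu$ pointing out of $H_\alpha$, and $q_0=-\sum_{\alpha\ge1}q_\alpha$. We
denote the power by $P(q)=\sum q_\alpha h_\alpha$.

Given integer currents $q$, put $F=2\pi h$ in $\cal B$ and
$j=2\pi\rho^{-2}(\partial_2h,-\partial_1h)$ in $\Omega$. Extend both by zero
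outside $\cal B$, and choose $A$ with $\curl A=F$. Then $j+A$ is curl free
outside the $H_\alpha$ and has circulations $2\pi q_\alpha$, so it is the
gradient of a phase. This field has flux $-2\pi q_0$, and (\ref{curr}) equals
$4\pi^2P(q)$. On the other hand, let $q_\alpha$ be the winding numbers of the
original field, so that $q_0=-n$. For the original $j$ and $F$, integration by
parts gives
$$
\int_\Omega(j_1\partial_2h-j_2\partial_1h)+\int_{\cal B}Fh=2\pi P(q),
$$
and by the Schwarz inequality (\ref{curr}) is at least $4\pi^2P(q)$. It remains
to pass from $q_0=-n$ to $q_0=-1$ without increasing $P$.

Eliminate the nodes with $q_\alpha=0$ by star--mesh transformations, which
preserve $P$ and the effective resistances $R_{\alpha\beta}$. Suppose that $k$
nodes remain. Foster's theorem \cite{Foster} states that
$\sum_{\alpha<\beta}c_{\alpha\beta}R_{\alpha\beta}=k-1$ in a connected network
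with $k$ nodes. The total current from the nodes with $q>0$ to those with $q<0$
is $\frac12\sum|q_\alpha|\ge k/2$. Hence
$$
\sum_{q_\alpha>0>q_\beta}c_{\alpha\beta}
\bigl[2(h_\alpha-h_\beta)-R_{\alpha\beta}\bigr]\ge k-(k-1)>0,
$$
and one of the brackets is positive. Lowering that $q_\alpha$ and raising that
$q_\beta$ by one decreases $P$ by exactly this bracket. The step reduces
$\sum|q_\alpha|$ by two and raises $q_0$ by at most one. Repeating it, we reach
$q_0=-1$, which proves (\ref{mono}).

If three fluxes add up to zero and are not all zero, at least two of them are
nonzero. Therefore (\ref{mono}) gives, for three planar fields,
\begin{equation}
\sum_iF_i=0,\quad\sum_i\int\cE(\psi_i,A_i)<\sigma
\quad\Longrightarrow\quad\int F_i=0\ \mbox{ for all } i .
\label{gap}
\end{equation}

Next we estimate the cost of joining given fields to the vacuum. Suppose that
one pair $(\psi,A_z)$, or three pairs obeying (\ref{constr}), are given on a
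line with coordinate $z$, and are in the vacuum for large $|z|$. Let $W$ be the
integral of $|(\partial_z-iA_z)\psi|^2+\frac{\kappa^2}4(1-|\psi|^2)^2$, summed
over the pairs. A \emph{cap} is an extension of these data, up to a gauge
transformation, to planar fields on the half-plane $\{(s,z):s\ge0\}$. For three
pairs we require only that $\sum F_i=0$ in the cap. We claim that
\begin{equation}
\ell W<\tau\quad\Longrightarrow\quad
\mbox{there is a cap of energy at most }\ell W .
\label{cap}
\end{equation}
Indeed, if some modulus $\rho$ reached $1/2$, we would have
$W\ge2\kappa\int_{1/2}^1(1-\rho^2)\dd\rho=5\kappa/12$, and then $\ell W\ge\tau$
by (\ref{taub}). So we can pass to the gauge $\psi=\rho>1/2$. The constraint on
the phases ensures that $\sum A_i=0$ in this gauge as well. With
$\eta=\max(0,1-s/2b)$, take
$$
\psi(s,z)=1+\eta(s)(\rho(z)-1),\qquad A_z(s,z)=\eta(s)A_z(z),\qquad A_s=0 .
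$$
We have $(1-\rho)^2\le\frac49(1-\rho^2)^2$, $1\le4\rho^2$ and $\psi\le2\rho$.
Hence the energy of this cap is at most the sum of the $\rho'^2$,
$\rho^2A_z^2$ and potential parts of $W$, taken with the coefficients $2b/3$,
$8b/3+2/b$ and $2b+8/(9\kappa^2b)$. Each coefficient is less than $5b$, and
(\ref{cap}) follows.

We now reduce the three-dimensional problem to a planar one. Take any admissible
fields with $U<\infty$. Far from the quarks we can use the gauge $\psi_i>0$, in
which $\psi_i-1$, $\nabla\psi_i$, $A_i$ and $F_i$ are square integrable. Cutting
off $\psi_i-1$ and $A_i$ at a large radius changes $U$ arbitrarily little. We
may therefore assume that the fields are in the vacuum outside a ball.

Let the quarks lie in the plane $z=0$. For a point $p$ of this plane, let
$d(p)$ be its distance from the nearest quark, and let
$\bar\cE(p)=\sum_i\int\cE(\psi_i,A_i)\,\dd z$. Then
\begin{equation}
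\int_{d(p)>1}\bar\cE\,\dd^2p\le U+6\pi .
\label{out}
\end{equation}
To see this, spread each charge over the unit sphere around it, keeping $G_i$
fixed. This leaves $F_i$ unchanged where $d>1$. The new Coulomb part of $F_i$
is orthogonal to $G_i$. Its energy is at most $2\pi$, since each of the two
spheres has energy $\pi$ and their interaction is negative.

For $d(p)>0$, let $\varphi(p)$ be the infimum of the energies of caps for the
fields on the vertical line through $p$. This is a gauge theory analog of the
distance to a potential well used for phase boundaries \cite{MM}. The vertical
surface over a curve $\gamma$ is isometric to a flat strip, and the fields
restricted to it have energy at most $\int_\gamma\bar\cE\,\dd s$. This strip,
followed by a cap for one end of $\gamma$, is a cap for the other end. Together
with (\ref{cap}), this shows that $\varphi$ is locally Lipschitz and
\begin{equation}
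|\nabla\varphi|\le\bar\cE,\qquad \min(\varphi,\tau)\le\ell\,\bar\cE .
\label{phi}
\end{equation}

The function $\varphi$ also detects the color charges. If $\varphi(p)<\tau$,
all caps for $p$ with energy less than $\tau$ have the same fluxes $\Phi_i(p)$:
it suffices to glue one of them to the mirror image of another and apply
(\ref{gap}). Suppose now that $\varphi<\tau$ along a smooth simple closed curve
$\gamma$ avoiding the quarks. Such a cap still has energy less than $\tau$
after a sufficiently short strip is attached. The change of $\Phi_i$ along a
short arc of $\gamma$ is therefore given by the flux through the strip over
this arc. As $\Phi_i$ returns to its initial value, the flux of $F_i$ through
the whole cylinder over $\gamma$ is zero. By the Gauss law, $x_i$ and $x_{i-1}$
lie on the same side of $\gamma$ for every $i$.

Thus the function $u=\min\{1,\max(\varphi/\tau,\,2-d)\}$ has the following
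property.
\begin{quote}
(A) It is Lipschitz, has compact support, takes values in $[0,1]$ and equals 1
at $x_1,x_2,x_3$. Every smooth simple closed curve on which $u<1$ encloses
either all three points or none.
\end{quote}
Moreover, (\ref{out}) and (\ref{phi}) give
\begin{equation}
J\equiv\int\max\bigl(|\nabla u|,\,u/\ell\bigr)\,\dd^2p
\le\frac{U+6\pi}{\tau}+12\pi,
\label{Jup}
\end{equation}
where $12\pi$ bounds the area of the set $d<2$. We shall show that every
function with property (A) satisfies
\begin{equation}
J\ge2L_Y-64\,\ell .
\label{steiner}
\end{equation}

The length $L_Y$ is the maximum of $\sum n_a\cdot x_a$ over planar vectors with
$|n_a|\le1$ and $\sum n_a=0$. Indeed, this sum equals $\sum n_a\cdot(x_a-y)$
for any $y$, and the equilibrium condition at the minimizing $y$ supplies
vectors that give equality. By continuity it suffices to prove
$J\ge\Lambda-64\ell$, where $\Lambda=2\sum n_a\cdot x_a$, for noncollinear
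$n_a$. We may also take $u$ smooth. To do so, mollify it with uniform error at
most $\delta$, which by convexity does not increase $J$, and divide by
$1-\delta$. Then $u(x_a)\ge1$, the statement about closed curves remains true,
and $\delta$ can be sent to zero at the end.

Put $\xi_a(p)=n_a\cdot p$, so that $\sum\xi_a=0$. Let $|\cdot|$ denote area in
the coordinates $\xi_1,\xi_2$; it does not exceed the ordinary area. By a
triangle of size $D$ we mean a set $\Delta=\{\xi_a>k_a,\ a=1,2,3\}$ with
$D=-\sum k_a>0$. It has $|\Delta|=D^2/2$, and each $\xi_a$ ranges on it over an
interval of length $D$. For $0<t<1$, let $r(t)$ be the supremum of the sizes of
the triangles for which
\begin{equation}
|\Delta\cap\{u>t\}|\ge D^2/4 .
\label{half}
\end{equation}
The function $r$ is positive, bounded and nonincreasing. We claim that for
every regular value $t\in(0,1)$ of $u$ and every triangle $\Delta$ of size $D$,
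\begin{equation}
\len\bigl(\{u=t\}\setminus\Delta\bigr)\ge\Lambda-r(t)-8D .
\label{level}
\end{equation}
The empty triangle, with $D=0$, is allowed here.

Consider the component of $\{u>t\}$ containing $x_1$. Let $\Gamma$ be its outer
boundary and $H$ the union of its holes. The curve $\Gamma$ encloses $x_1$, and
hence all three quarks. If $y_a$ maximizes $\xi_a$ on $\Gamma$, then
$\xi_a(y_a)\ge\xi_a(x_a)$. The points $y_a$ divide $\Gamma$ into three arcs;
let $\Gamma_c$ be the one joining the two points other than $y_c$. Let $k_c$ be
the maximum of $\xi_c$ on $\Gamma_c$, attained at $p_c$, and put $D'=-\sum k_c$.
For $a\ne c$, the piece of $\Gamma_c$ from $p_c$ to $y_a$ has length at least
$\xi_a(y_a)-\xi_a(p_c)-D$ outside $\Delta$. Adding the six pieces and using
$\sum\xi_a=0$, we find
\begin{equation}
\len(\Gamma\setminus\Delta)\ge\Lambda-D'-6D .
\label{outer}
\end{equation}
If $D'\le r(t)$, this proves (\ref{level}).

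If $D'>r(t)$, the numbers $k_c$ define a triangle $\Delta'$ of size $D'$ which
violates (\ref{half}). Each arc $\Gamma_c$ lies in the half-plane
$\xi_c\le k_c$. Within these half-planes the three arcs can be deformed
linearly into the three sides of $\Delta'$, with the points $y_a$ going to the
vertices. Hence $\Gamma$ encloses $\Delta'$, and so $|H|\ge D'^2/4$. One of the
projections $\xi_1(H)$, $\xi_2(H)$ then has length at least $D'/2$. The boundary
of $H$ covers almost every point of this projection at least twice, so that
$\len(\partial H\setminus\Delta)\ge D'-2D$. Adding this to (\ref{outer}) gives
(\ref{level}) again.

Put $I=\int_0^1r(t)\,\dd t$. The coarea formula and (\ref{level}) with $D=0$
give $J\ge\Lambda-I$. It remains to bound $I$, and we may suppose that
$J\le\Lambda$. Fix $t$ and a triangle satisfying (\ref{half}). Let $\omega=t/u$
on $\Delta\cap\{u>t\}$, and $\omega=0$ elsewhere. On a level curve $u=t'$ with
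$t<t'<1$, the integral of $1-\omega$ is the average of the full length and of
the length outside $\Delta$, with weights $1-t/t'$ and $t/t'$. Therefore
$$
\Lambda\ge J\ge\int\Bigl[\omega\,\frac u\ell+(1-\omega)|\nabla u|\Bigr]\dd^2p
\ge\frac{tD^2}{4\ell}+\Lambda-I-8Dt\ln\frac1t .
$$
Solving for $D$ and taking the supremum, we obtain
$$
r(t)\le32\,\ell\ln(1/t)+2\sqrt{\ell I/t}\,.
$$
Integration over $t$ gives $I\le32\ell+4\sqrt{\ell I}$, that is, $I\le64\ell$.
This proves (\ref{steiner}).

Combining (\ref{Jup}) with (\ref{steiner}), and using $6\pi\le\frac32b\sigma$
from (\ref{taub}), we get
$$
U\ge\sigma(L_Y-32\ell-6\pi)-6\pi\ge\sigma(L_Y-533\,b),
$$
which is the lower bound in (\ref{main}).

For the upper bound we need a well localized string profile. We show that for
every $\varepsilon>0$ there is a smooth planar field of flux $2\pi$ with
\begin{equation}
|\psi|\le2,\qquad\int\cE\,\dd^2X\le\tau+\varepsilon,\qquad
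M\equiv\int(1+|X|)^8\,\cE\,\dd^2X\le C\ell^8\tau .
\label{profile}
\end{equation}
Start from a smooth field of flux $2\pi$ and energy at most $(1+\delta)\tau$,
with $\delta$ small. Place the origin so that each coordinate axis divides the
energy in halves. For $s\ge0$ let $E(s)$ be the energy in $X_1>s$. The line
$X_1=s$ has $W\le-E'(s)$. If $-\ell E'<\tau$, cut the plane along this line and
close both parts with the cap (\ref{cap}). The two fluxes add up to $2\pi$, so
by (\ref{mono}) one of the two fields has energy at least $\tau$. Since the
left part is the heavier one,
$$
\tau\le(1+\delta)\tau-E-\ell E' .
$$
For $-\ell E'\ge\tau$ this inequality is trivial. Hence
$E(s)\le\tau[\delta+\exp(-s/\ell)]$, and likewise in the other three
directions.

Put $S=\ell\ln(1/\delta)$. Some line $X_1=s$ with $S\le s\le S+\ell$ has
$\ell W\le2\delta\tau$. Replace the field beyond it by the explicit cap
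constructed above, whose width is $2b$. The flux is unchanged, because the
removed part glued to the mirror image of the cap has energy less than $\tau$.
Do the same in the other three directions. The added energy is at most
$C\delta\tau$, and the field is now in the vacuum for $|X|>CS$. Thus
$M\le C\ell^8\tau[1+\delta\ln^8(1/\delta)]$. Finally, reduce $|\psi|$ to 1
wherever it is larger, which does not increase $\cE$, and smooth the field. For
small $\delta$ this gives (\ref{profile}).

From this profile we build a tube along a segment of length $L\ge4$. Let $s$ be
the coordinate along the segment, $x_\perp$ the transverse coordinates, and
$\bar s=\min(s,L-s)$. Choose a smooth width $w(s)$ with $|w'|\le1$ and
$\bar s/2\le w\le\bar s$, equal to $\bar s$ for $\bar s\le1$. Fix a smooth
function $\mu(\bar s)\ge1/2$, equal to $1/\bar s$ for $\bar s\le1$ and to 1 for
$\bar s\ge2$. In the region $|x_\perp|<w$, pull back $\psi$ and the one-form
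$A$ by the map
\begin{equation}
X=\frac{\mu\,x_\perp}{1-|x_\perp|^2/w^2}\,.
\end{equation}
The result is in the vacuum near the lateral boundary, and we continue it by
the vacuum. It carries flux $2\pi$ from one end of the segment to the other.

For $\bar s\ge2$, both transverse stretching factors of this map lie between 1
and $1+3|X|^2/w^2$, and $|\partial_sX|\le2|X|^2/w^2$. The energy per unit
length is therefore at most
$$
\int\bigl(1+5|X|^2/w^2\bigr)^4\,\cE\,\dd^2X\le\tau+\varepsilon+CM/\bar s^{\,2}.
$$
For $1/4\le\bar s\le2$, the derivatives of the map are bounded by $C(1+|X|^2)$
and its transverse Jacobian is at least $1/4$. The energy per unit length there
is at most $CM$.

In the unit ball around an end, taken as the origin, the map depends only on
the direction $\hat x$. The shell $1/2<|x|<1$ has energy at most $CM$ by the
preceding estimate. By scaling, the two terms of $\cE$ containing $\psi$
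contribute at most $CM$ in the whole ball, and $F=f(\hat x)\,x/|x|^3$ with
$\int f=\pm2\pi$ and $\int f^2\le CM$ on the unit sphere. Solving the Poisson
equation on the sphere gives a one-form $A'$ with curl $\pm\frac12-f$ and
$\int|A'|^2\le\int f^2$. Add to $A$ its radial pullback, multiplied by a fixed
cutoff equal to 1 for $|x|\le1/2$ and to 0 for $|x|\ge1$. Now $F=\pm K$ exactly
for $|x|<1/2$, and all other contributions of the ball remain at most $CM$.

Let $\hat F$ denote $F$ set to zero in the two balls of radius $1/2$, and let
$\hat\cE$ be the density (\ref{dens}) with $\hat F$ in place of $F$. We have
shown that
\begin{equation}
\int\hat\cE\,\dd^3x\le(\tau+\varepsilon)L+CM,
\label{tube}
\end{equation}
and that any ball of radius 50 contributes at most $CM$ to this integral.

We now assemble the hadron. Let $y_0$ realize the minimum in the definition of
$L_Y$, and let $y$ be the point at height 4 above $y_0$. The lengths $|x_a-y|$
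are at least 4, and their sum is at most $L_Y+12$. Let $(\psi^a,A^a)$ be the
tube with source $x_a$ and sink $y$, and put
\begin{equation}
\psi_i=\psi^{i}\,\overline{\psi^{i-1}},\qquad A_i=A^i-A^{i-1}.
\end{equation}
Both constraints (\ref{constr}) hold. The Coulomb singularities at $y$ cancel,
so $F_i=0$ near $y$. Cutting off $\psi_i$ in a small ball around $y$ makes the
fields admissible at an arbitrarily small cost.

The field $\hat F^i-\hat F^{i-1}$ differs from $G_i$ by a square integrable
gradient, so we can only increase (\ref{U}) by substituting it for $G_i$. The
$i$-th integrand is then at most $C(\hat\cE^i+\hat\cE^{i-1})$ everywhere, and it
equals $\hat\cE^i+\hat\cE^{i-1}$ where the two tubes do not overlap. All
overlaps lie within distance 50 of $y$. Indeed, a tube with $|x_a-y_0|<40$ lies
entirely within this distance. Two longer legs make an angle of at least
$120^\circ$ at $y_0$, and hence of more than $108^\circ$ at $y$. Outside the
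unit ball around $y$, each tube stays in the cone of half-angle $45^\circ$ about
its axis, so these two tubes are disjoint there. From (\ref{tube}) we obtain
$$
\inf U\le2(\tau+\varepsilon)(L_Y+12)+C\ell^8\tau .
$$
Letting $\varepsilon\to0$ completes the proof of (\ref{main}).

Let us restore physical units, with the electric charge $e=4\pi/g$. For a quark
and an antiquark at distance $R$, and for a baryon, the result reads
\begin{align}
V_{q\bar q}&=-\frac{e^2}{12\pi R}+\sigma R+O(\sigma/m_B),\label{meson}\\
V_{3q}&=-\frac{e^2}{24\pi}\sum_{a<b}\frac1{|x_a-x_b|}+\sigma L_Y
+O(\sigma/m_B),\label{baryon}
\end{align}
with the same $\sigma$ in both lines. The implied constants do not depend on
the positions of the quarks. For $\kappa\ge1$ they do not depend on the
couplings either.

The tension was defined above by a variational problem. Murakami
\cite[Theorem A]{Mur} has shown that, at every coupling, the axially symmetric
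vortex minimizes the planar energy among all fields of unit winding number. By
this result, which was not used in the proof, $\sigma$ is twice the tension of
the Abrikosov--Nielsen--Olesen string. At $\kappa=1$ it equals $4\pi v^2$
\cite{KT}. For large $\kappa$ it behaves as
$4\pi v^2\ln\kappa=(e^2m_B^2/12\pi)\ln\kappa$, the value found in \cite{CK}.
The Yukawa term of \cite{CK} differs from the Coulomb term of (\ref{meson}) by
at most $4\pi v^2/m_B$, which is within the remainder.

For an equilateral baryon of side $R$, the linear term in (\ref{baryon}) is
$\sqrt3\,\sigma R$. The $\Delta$-law, which would give $\frac32\sigma R$, is
thus excluded at large distances in a dual superconductor of either type.
Formula (\ref{baryon}) also covers triangles with an angle of $120^\circ$ or
more, where the junction sits on a quark, as well as the quark--diquark limit.

To conclude, at any coupling no configuration of the fields, whatever the
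number, shape and thickness of its flux tubes, lies more than a bounded energy
below the shortest network of elementary strings. Our constants are far from
optimal, so the estimate is informative only at distances much larger than the
string width. We have not shown that the remainder tends to a limit, which
would define a classical junction mass, and we have not included the quantum
fluctuations of the strings \cite{EST}.

\end{document}
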